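\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title{Non-isomorphic substructures in hypergraphs\\ and other finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inverse theorem for $\mu(G)$, the number of isomorphism types of induced substructures of $G$. It holds for every finite relational structure, with constants independent of the number and the arities of the relations. If $G$ has $n$ elements and $\mu(G)\leq 2^{n/t}$, then $G$ contains a blow-up with at most two levels, of width $w\geq t/\mathrm{polylog}\,t$, on at least $n/\mathrm{polylog}\,w$ elements. Consequently, $\log\mu(G)\geq n/(h\,\mathrm{polylog}\,h)$, where $h$ is the size of a largest homogeneous set. For hypergraphs of every uniformity $r\geq 3$, this is best possible up to the polylogarithmic factor. We also extend Shelah's theorem on the Erd\H{o}s--R\'enyi conjecture to tournaments and, in a partite form, to hypergraphs, and we show that its literal hypergraph analogue is false.
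\end{abstract}

\section{Introduction}

A \emph{structure} $G$ is a finite non-empty set $V$ with an arbitrary family of relations of arbitrary arities. Graphs, tournaments, hypergraphs, matroids and order types of point sets are all examples. We write $\mu(G)$ for the number of isomorphism types among the induced substructures $G[A]$, $A\subseteq V$, so that $n+1\leq\mu(G)\leq 2^n$ when $|V|=n$. A set $A$ is \emph{homogeneous} if any two of its subsets of equal size induce isomorphic structures, and $\hom(G)$ is the largest size of such a set. In a graph or a uniform hypergraph, the homogeneous sets are the cliques and the independent sets. We study what a small value of $\mu(G)$ says about $G$, and in particular about $\hom(G)$.

For graphs, this question has a long history. Alon and Bollob\'as~\cite{AB} and Erd\H{o}s and Hajnal~\cite{EH} showed that $\mu(G)=o(n^2)$ forces $\hom(G)=(1-o(1))n$. The latter paper also describes the graphs for which $\mu(G)$ is polynomial. Alon and Hajnal~\cite{AH} proved the general bound\footnote{All logarithms are binary, except those written $\ln$.}
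\begin{equation}
 \log\mu(G)\geq\frac{n}{2h^{20\log(2h)}},\qquad h=\hom(G).
\label{eq:AH}
\end{equation}
Shelah~\cite{Shelah} then confirmed a conjecture of Erd\H{o}s and R\'enyi: if $\hom(G)\leq K\log n$, then $\mu(G)\geq 2^{\varepsilon n}$ for some $\varepsilon=\varepsilon(K)>0$. He also conjectured that blow-ups of Ramsey graphs are the worst case. Recently, Krivelevich and Zhukovskii~\cite{KZ} determined the behaviour of $\mu$ for random graphs, and pointed to the lack of nearly tight bounds for graphs that are not Ramsey.

Much less is known beyond graphs. Shelah's proof uses the fact that two vertices are told apart by single vertices, and it applies Ramsey's theorem. In a hypergraph, two vertices are told apart by tuples, and the Ramsey bounds are of tower type. When the arity is unbounded, the deletion of one element may erase all the relations. There is a developed theory of infinite structures with polynomially many types of $k$-element substructures (see~\cite{Pouzet,PT}). The closest finite result we know is due to Babai and Pyber~\cite{BP}: a permutation group of degree $n$ with no alternating composition factor of degree above $h\geq4$ has $2^{\Omega(n/h)}$ orbits on subsets. The number of these orbits is $\mu(G)$ for a structure $G$ in which every isomorphism between substructures extends to an automorphism. In general no such extension exists. For example, a linear order has $\mu(G)=n+1$ and no non-trivial automorphism.

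In this paper, we treat all finite structures at once. There are two simple ways to make $\mu$ small: use sets of interchangeable elements, and make such sets interchangeable with each other. Accordingly, an \emph{$(m,a,b)$-array} in $G$ is a family of disjoint $b$-element sets $R_{ij}$, $i\in[m]$, $j\in[a]$, called \emph{rows}, with the following property. For $A\subseteq\bigcup R_{ij}$, the isomorphism type of $G[A]$ depends only on the sequence of multisets
$$
 \{\!\!\{|A\cap R_{i1}|,\ldots,|A\cap R_{ia}|\}\!\!\},\qquad i\in[m].
$$
The \emph{size} of the array is $mab$, and its \emph{width} is $w=\max\{a,b\}$. For instance, the disjoint union of $a$ cliques of order $b$ is a $(1,a,b)$-array. An array with $a=1$ is called a \emph{blow-up}; its rows form a monomorphic decomposition of their union in the sense of Pouzet and Thi\'ery~\cite{PT}. The number of types of subsets of an array of size $N$ and width $w$ is at most
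\begin{equation}
 \binom{a+b}{a}^m\leq 2^{N\log(w+1)/w}.
\label{eq:array}
\end{equation}
Our main result says that every structure with few types contains a large array whose width nearly matches~\eqref{eq:array}.

\begin{theorem}
\label{th:main}
There is an absolute constant $t_0$ such that the following holds for all $t\geq t_0$. If $G$ is a structure with $n$ elements and $\mu(G)\leq 2^{n/t}$, then $G$ contains an array of width
$$
 w\geq\frac{t}{\log^{70}t}\qquad\text{and size at least}\qquad\frac{n}{\log^{70}w}.
$$
\end{theorem}

We have not optimised the exponent $70$. In Section~\ref{sc:tight} we show that, already for graphs, a logarithmic loss in the size is unavoidable and blow-ups alone do not suffice.

Theorem~\ref{th:main} determines the relation between $\mu$ and $\hom$ up to a polylogarithmic factor in the exponent. Let $h_r(n)$ be the minimum of $\hom(G)$ over all $r$-uniform hypergraphs ($r$-graphs) on $n$ vertices.

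\begin{theorem}
\label{th:hom}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item Every structure $G$ with $n$ elements and $\hom(G)\leq h$ satisfies
$$
 \log\mu(G)\geq\frac{cn}{h\log^{70}(2h)}.
$$
\item For all integers $r\geq3$ and $1\leq s\leq n$, there is an $r$-graph $G$ on $n$ vertices with $\hom(G)\leq h_r(n)+s+r$ and $\log\mu(G)\leq\lceil n/s\rceil\log(s+1)$.
\end{enumerate}
\end{theorem}

The first part replaces the quasi-polynomial denominator in~\eqref{eq:AH} by a nearly linear one, and it applies in every arity. For fixed $r\geq3$ and $2h_r(n)\leq h\leq n$, the two parts together give
$$
 \min\bigl\{\log\mu(G):\ G\text{ is an $r$-graph on $n$ vertices},\ \hom(G)\leq h\bigr\}=\frac{n}{h^{1+o(1)}}
$$
as $n\to\infty$. No estimate for hypergraph Ramsey numbers is needed, apart from $h_r(n)\to\infty$.

Taking $s=\lceil\sqrt{h_r(n)}\rceil$ in the second part, we obtain $r$-graphs with $\hom(G)=(1+o(1))h_r(n)$ and $\mu(G)=2^{o(n)}$. So the literal analogue of the Erd\H{o}s--R\'enyi conjecture fails for every $r\geq3$. A partite analogue does hold, and so does the analogue for tournaments.

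\begin{theorem}
\label{th:Ramsey}
For every $r\geq2$ there is $c_r>0$ such that, for every $K\geq2$ and all large enough $n$, we have $\log\mu(G)\geq c_rn/(K\log^{71}K)$ in each of the following cases.
\begin{enumerate}
\item $r=2$ and $G$ is an $n$-vertex graph with $\hom(G)\leq K\log n$.
\item $r=2$ and $G$ is an $n$-vertex tournament with no transitive subtournament on more than $K\log n$ vertices.
\item $G$ is an $n$-vertex $r$-graph, and neither $G$ nor its complement contains a complete $r$-partite $r$-graph with all parts larger than $K(\log n)^{1/(r-1)}$.
\end{enumerate}
\end{theorem}

The first case is Shelah's theorem with $\varepsilon(K)\geq K^{-1-o(1)}$, and blow-ups of Ramsey graphs show that the exponent $-1$ is optimal. An exponential bound in the third case was known for $r=2$, see the introduction of~\cite{Shelah}. Finally, the same tools show that even a small exponential saving over $2^n$ produces blow-ups, and that they can be found by random sampling.

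\begin{theorem}
\label{th:top}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large enough $n$. If $G$ is a structure with $n$ elements and $\mu(G)\leq2^{(1-\varepsilon)n}$, then there are integers $k\leq n$ and $w\geq2$ such that the largest blow-up of width $w$ inside a uniformly random $k$-element set has expected size at least $\delta n/\log^2w$.
\end{theorem}

Theorems~\ref{th:hom} and~\ref{th:Ramsey} are proved in Section~\ref{sc:hom}, and Theorem~\ref{th:top} in Section~\ref{sc:top}.

\paragraph{Strategy of the proof of Theorem~\ref{th:main}.}
The main task is to replace the isomorphisms between substructures by a single permutation group. We start from an idea of Shelah~\cite{Shelah}: if $\mu(G)$ is small, then the elements fall into few classes according to their relation to a random set. A double counting argument (Claim~\ref{cl:random}) compares the sizes of these classes with the numbers of twins in a random substructure. It takes the place of Ramsey's theorem and does not involve the arity. In Section~\ref{sc:modules}, we combine it with an entropy decrement argument to find many disjoint sets, each of which looks uniform from the union of the others.

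In Section~\ref{sc:frames}, we store a vector of integers in the sizes of suitable sets. Hall's theorem and a divisibility argument show that the isomorphism type determines the vector up to the symmetries of a fixed blow-up. Thus either this blow-up has few rows, and we are done, or its symmetry group is large. A large group induces a product of symmetric groups on a large set (Section~\ref{sc:groups}), and this gives the second level of the array. In Section~\ref{sc:completing}, we show that a third level matters only when it is so wide that one of the first two can be discarded.

\paragraph{Notation.}
We let $[n]=\{1,\ldots,n\}$ and write multisets in double braces. A \emph{local isomorphism} of $G$ is an isomorphism between two of its induced substructures. Local isomorphisms are closed under restriction, inversion and composition. A \emph{transversal} of a family of disjoint sets consists of one element from each of them.

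\section{Preliminaries}

Let $G$ be a structure on a set $V$ of size $n$. For $B\subseteq V$ and $u,v\notin B$, write $u\equiv_Bv$ if the map $B\cup\{u\}\to B\cup\{v\}$ that fixes $B$ pointwise and sends $u$ to $v$ is a local isomorphism. This is an equivalence relation on $V\setminus B$, and enlarging $B$ refines it. We call its classes the \emph{classes over $B$}, and denote the class of $v$ by $C_B(v)$.

Distinct elements $u,v$ of a set $W$ are \emph{twins in $W$} if $u\equiv_{W\setminus\{u,v\}}v$. This relation need not be transitive, as linear orders show. The connected components of the graph of twins are the \emph{blocks} of $W$, and $\beta(W)$ denotes their number. A local isomorphism $W\to W'$ maps blocks onto blocks.

\begin{claim}
\label{cl:blocks}
Let $W\subseteq V$.
\begin{enumerate}
\item[(a)] Any two twins of $v$ in $W$ are twins in $W\setminus\{v\}$. If $W'\subseteq W$ and $T$ is a block of $W$, then all elements of $T\cap W'$ lie in the same block of $W'$. In particular, $\beta(W')\leq\beta(W)$.
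\item[(b)] If $A,A'\subseteq W$ have equally many elements in every block of $W$, then $G[A]\cong G[A']$.
\item[(c)] If $w$ is a positive integer and $N>0$ elements of $W$ lie in blocks of size at least $w$, then $W$ contains a blow-up of width $w$ and size at least $N/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Two twins $u,u'$ of $v$ are both equivalent to $v$ over $W\setminus\{u,u',v\}$, so they are twins in $W\setminus\{v\}$. Also, twins in $W$ remain twins in every subset containing them. Deleting elements one at a time gives (a).

If $u\in A$ and $v\notin A$ are twins in $W$, then replacing $u$ by $v$ preserves the type of $G[A]$. In a connected graph, any vertex set can be turned into any other set of the same size by such moves along edges. This gives (b). For (c), choose $\lfloor|T|/w\rfloor$ disjoint rows of size $w$ in each block $T$, and apply (b).
\end{proof}

For $v\in U$, let $d_U(v)$ be one plus the number of twins of $v$ in $U$. Given an ordering $x_1,\ldots,x_n$ of $V$, put
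$$
 c_i=|C_{\{x_1,\ldots,x_{i-1}\}}(x_i)|,\qquad d_i=d_{\{x_1,\ldots,x_i\}}(x_i).
$$
For graphs, and with $\log n$ in place of $\log c_i$, the next claim appears in~\cite{Shelah}.

\begin{claim}
\label{cl:classes}
For every ordering and every $k\leq n$, the number of classes over $B=\{x_1,\ldots,x_k\}$ is at most $\log\mu(G)+\sum_{i\leq k}\log c_i$.
\end{claim}

\begin{proof}
Let $Y$ be a transversal of the classes. Fix a structure $H$, and consider all pairs $(A,\varphi)$ where $A\subseteq Y$ and $\varphi:G[B\cup A]\to H$ is an isomorphism. If $(A,\varphi)$ and $(A',\varphi')$ agree on $x_1,\ldots,x_{i-1}$, then $\varphi^{-1}\varphi'$ fixes these elements, so it maps $x_i$ into its class over them. Hence there are at most $c_1\cdots c_k$ possible restrictions $\varphi|_B$. If the two maps agree on all of $B$, then $\varphi^{-1}\varphi'$ maps $A'$ onto $A$ and preserves the classes over $B$, so $A=A'$. Thus each type arises from at most $c_1\cdots c_k$ sets $A$, and $2^{|Y|}\leq\mu(G)c_1\cdots c_k$.
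\end{proof}

\begin{claim}
\label{cl:random}
For a uniformly random ordering of $V$,
\begin{align}
 \E\frac{c_i-1}{d_i}&\leq\frac{n-i}{i}\,\Prob(d_{i+1}\geq2)&&\text{for }i<n,\label{eq:double}\\
 \E\log c_i&\leq\E\log d_i+\log(n/i)&&\text{for }i\leq n.\label{eq:log}
\end{align}
\end{claim}

\begin{proof}
The pair $(U,v)=(\{x_1,\ldots,x_i\},x_i)$ is uniform among $i\binom ni$ possibilities. The number $c_i-1$ counts the elements $u\notin U$ that are twins of $v$ in $U'=U\cup\{u\}$. For each such $u$, we have $d_U(v)\geq d_{U'}(v)-1$. Give the triple $(U,v,u)$ weight $1/d_U(v)$. A pair $(U',v)$ arises from exactly $d_{U'}(v)-1$ triples, so their total weight is at most $1$, and it is $0$ if $d_{U'}(v)=1$. There are $(i+1)\binom n{i+1}=(n-i)\binom ni$ pairs $(U',v)$, and~\eqref{eq:double} follows.

Consequently $\E(c_i/d_i)\leq n/i$. This also holds for $i=n$, since $c_n=1$. Jensen's inequality now gives~\eqref{eq:log}.
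\end{proof}

We will combine~\eqref{eq:log} with the following elementary facts, in which $\alpha>1$ and $\theta>0$:
\begin{equation}
 \sum_{i\leq k}\log\frac ni\leq k\log\frac{en}k,\qquad
 \int_0^\infty\min\{1,\theta y^{-\alpha}\}\,dy=\frac{\alpha\theta^{1/\alpha}}{\alpha-1},\qquad
 \sum_{i\leq k}\Bigl(\frac ki\Bigr)^{1/\alpha}\leq\frac{\alpha k}{\alpha-1}.
\label{eq:facts}
\end{equation}

\section{Proof of Theorem~\ref{th:main}}

We begin with a lemma on permutation groups, which will be applied twice at the end of the proof.

\subsection{Large permutation groups}
\label{sc:groups}

\begin{lemma}
\label{lm:groups}
Let $\ell$ be larger than a suitable absolute constant, and let $\Gamma$ be a permutation group on $[M]$ with $|\Gamma|\geq2^{\ell M}$. Then there are an integer $a\geq2^{\ell/3}$, a set $S\subseteq[M]$, and disjoint sets $S_1,\ldots,S_m\subseteq S$ of size at least $a$, such that $ma\geq M/\log^4a$ and
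\begin{enumerate}
\item[(i)] every element of $\Gamma$ that preserves $S$ permutes the sets $S_1,\ldots,S_m$;
\item[(ii)] every permutation of $S$ that preserves each $S_i$ and fixes the other points of $S$ extends to an element of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the structure on $[M]$ whose relations are the orbits of $\Gamma$ on tuples. Its local isomorphisms are the restrictions of elements of $\Gamma$. So $c_i$ is the size of the orbit of $x_i$ under the pointwise stabiliser of $x_1,\ldots,x_{i-1}$, and $|\Gamma|=c_1\cdots c_M$ for every ordering. By~\eqref{eq:log} and~\eqref{eq:facts},
\begin{equation}
 \sum_{i\leq M}\E\log d_i\geq(\ell-\log e)M>(\ell-2)M.
\label{eq:group}
\end{equation}
It follows that, for some $y\geq\ell-6$ and $U\subseteq[M]$, the set $Y=\{v\in U:\,d_U(v)\geq2^y\}$ has size at least $M/y^2$. Indeed, otherwise $\Prob(\log d_i\geq y)\leq M/(iy^2)$ for all $y\geq\ell-6$. Then $\E\log d_i\leq\ell-6+2\sqrt{M/i}$, and summing over $i$ contradicts~\eqref{eq:group}.

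Put $D=2^y$. We use the standard construction of a small dominating set. Choose each point of $U$ independently with probability $(\ln D)/D$, and add every $v\in Y$ such that neither $v$ nor any of its twins in $U$ was chosen. Some outcome is a set $Z\subseteq U$ with $|Z|\leq M(1+\ln D)/D$. Assign each point of $Y\setminus Z$ to one of its twins $z\in Z$, and let $Y_z$ be the set of points assigned to $z$. Remove one point $u_z$ from each non-empty $Y_z$, and let $S$ consist of the remaining points of $Y\setminus Z$. Then $|S|\geq M/y^2-2|Z|$.

For $v,v'\in S$, write $v\sim v'$ if $v=v'$ or if the permutation of $S$ that exchanges $v,v'$ and fixes the rest extends to an element of $\Gamma$. This is an equivalence relation, and it is invariant under the setwise stabiliser of $S$. By Claim~\ref{cl:blocks}(a), the points of $Y_z$ are pairwise twins in $U\setminus\{z\}$. For distinct $v,v'\in Y_z\cap S$, start from $S$ and successively replace $v$ by $u_z$, then $v'$ by $v$, and then $u_z$ by $v'$. Each step is a local isomorphism, and their composition shows that $v\sim v'$. Hence $\sim$ has at most $|Z|$ classes.

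Let $j_0=\lfloor y/2\rfloor\geq\ell/3$. Since $y$ is large, the classes of size at least $2^{j_0}$ cover at least
$$
 \frac M{y^2}-(2+\sqrt D)|Z|\geq\frac M{2y^2}>\sum_{j\geq j_0}\frac{2M}{j^4}
$$
points. So, for some $j\geq j_0$, the classes with size in $[2^j,2^{j+1})$ cover at least $2M/j^4$ points. Take all these classes as $S_1,\ldots,S_m$, and take $a=2^j$.
\end{proof}

\subsection{Modules}
\label{sc:modules}

For the rest of this section, $G$ satisfies the assumptions of Theorem~\ref{th:main}, $t$ is large, and $L=\lceil\log t\rceil$. All implicit constants are absolute. Note that $n\geq t$, since $\mu(G)\geq2$. Call an array \emph{large} if it has
$$
 \text{width }\ w\geq\frac t{L^{62}}\qquad\text{and size at least }\ \frac n{L^{62}\log^5w}.
$$
Then $\log w\geq L/2$, so a large array satisfies the conclusion of the theorem.

Suppose, for a contradiction, that the conclusion fails. In particular, there is no large array. Moreover, Claim~\ref{cl:blocks}(c) with $w=\lceil2^y\rceil$ shows that, for every real $y\geq L$ and every $W\subseteq V$,
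\begin{equation}
 \text{fewer than $2n/y^{30}$ elements of $W$ lie in blocks of size at least $2^y$.}
\label{eq:tail}
\end{equation}

Disjoint sets $X_1,\ldots,X_N$ form a \emph{system of modules} if each of them lies in a single class over the union of the others.

\begin{lemma}
\label{lm:modules}
$G$ contains a system of $N\geq n/L^{45}$ modules of size $s=2L^{10}$.
\end{lemma}

\begin{proof}
Order $V$ at random. By~\eqref{eq:tail}, $\Prob(\log d_i\geq y)\leq2n/(iy^{30})$ for $y\geq L$. Hence~\eqref{eq:log} and~\eqref{eq:facts} give
$$
 \E\log c_i\leq L+1.1(n/i)^{1/30}+\log(n/i).
$$
Let $k=\lceil n/L^{30}\rceil$. By~\eqref{eq:facts}, both $\frac1k\sum_{i\leq k}\E\log c_i$ and $\E\log c_{k+1}$ are at most $3L$. So we can fix $x_1,\ldots,x_k$ such that, with $B_0=\{x_1,\ldots,x_k\}$,
$$
 \frac1k\sum_{i\leq k}\log c_i+\frac1{n-k}\sum_{v\notin B_0}\log|C_{B_0}(v)|\leq6L.
$$
Let $V_1$ be the union of the classes over $B_0$ of size at most $2^{12L}$. Then $|V_1|\geq(n-k)/2\geq n/3$.

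For $B\subseteq V_1$, let $\cP_B$ be the partition of $V_1$ into the singletons of $B$ and classes over $B_0\cup B$. Write $\cP_B(v)$ for the part containing $v$. Claim~\ref{cl:classes}, applied to $x_1,\ldots,x_k$ followed by the elements of $B$, gives
\begin{equation}
 |\cP_B|\leq n/t+6kL+13L|B|.
\label{eq:parts}
\end{equation}
Put $\Phi(B)=\sum_{v\in V_1}\log|\cP_B(v)|$, so that $0\leq\Phi(B)\leq12Ln$. Fix a set $B\subseteq V_1$ that minimises $\Phi(B)+s^2L^3|B|$. Then $|B|\leq12n/(s^2L^2)$. By~\eqref{eq:parts} and the minimality of $B$,
\begin{equation}
 |\cP_B|=O\Bigl(\frac n{s^2L}\Bigr),\qquad\Phi(B)-\Phi(B\cup Y)\leq s^2L^3|Y|\quad\text{for all }Y\subseteq V_1.
\label{eq:stable}
\end{equation}

Now sample $N_0=\lceil n/(s^4L^4)\rceil$ independent tuples $(v_1,\ldots,v_s)$. In each of them, $v_1$ is uniform in $V_1$, and, given $v_1$, the entries $v_2,\ldots,v_s$ are independent and uniform in $\cP_B(v_1)$. Consider one tuple, and condition on the set $Y$ of entries of all the others. The tuple has a repeated entry with probability at most $\binom s2|\cP_B|/|V_1|=O(1/L)$. Using $1-x\leq\log(1/x)$ for $x\in(0,1]$ and~\eqref{eq:stable}, we see that it has an entry outside $\cP_{B\cup Y}(v_1)$ with probability at most
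$$
 \frac s{|V_1|}\sum_{v\in V_1}\Bigl(1-\frac{|\cP_{B\cup Y}(v)|}{|\cP_B(v)|}\Bigr)
 \leq\frac s{|V_1|}\bigl(\Phi(B)-\Phi(B\cup Y)\bigr)\leq\frac{s^4L^3N_0}{|V_1|}=O(1/L).
$$
If neither event occurs, then the tuple consists of $s\geq2$ distinct elements of one part of $\cP_{B\cup Y}$. It is therefore disjoint from $Y$ and lies in a single class over $Y$. In some outcome, this holds for at least $N_0/2\geq n/L^{45}$ tuples, and these form the required system.
\end{proof}

\subsection{From local isomorphisms to a group}
\label{sc:frames}

Consider a blow-up with rows $R_1,\ldots,R_M$ of size $b$. For $z\in\{0,\ldots,b\}^M$, let $G(z)$ be the type of a set consisting of $z_j$ elements of $R_j$ for each $j$. A permutation $\sigma$ of $[M]$ is a \emph{symmetry} of the blow-up if $G(z\circ\sigma)=G(z)$ for all $z$. The symmetries form a group. We call the blow-up a \emph{$q$-frame} if this group has at most $\mu(G)$ orbits on $[q]^M$.

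To show that a blow-up is a $q$-frame, it suffices to find sets $W_x\subseteq V$, $x\in[q]^M$, such that $G[W_x]\cong G[W_y]$ implies $x=y\circ\sigma$ for some symmetry $\sigma$. We give two constructions.

\begin{claim}
\label{cl:Hall}
Let $X_1,\ldots,X_N$ be a system of modules of size $s=2q$, and let $F$ be a transversal of it. Then $G$ contains a $q$-frame with $\beta(F)$ rows of size $1$.
\end{claim}

\begin{proof}
Changing one element at a time, we see that the natural bijection between any two transversals is a local isomorphism. So the blocks of all transversals define the same partition $I_1,\ldots,I_M$ of $[N]$, where $M=\beta(F)$. As rows, take one element from each block of $F$.

For $x\in[q]^M$, obtain $W_x$ from $\bigcup X_i$ by deleting, for every $j$, exactly $x_j-1$ elements from one module with index in $I_j$. Put $X_i^x=X_i\cap W_x$ and $Q_j^x=\bigcup_{i\in I_j}X_i^x$. Note that $s/2<|X_i^x|\leq s$. Let $\varphi:W_x\to W_y$ be a local isomorphism, and put $Z_i=\varphi(X_i^x)$. Each $Z_i$ lies in a single class over $W_y\setminus Z_i$.

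We first show that each $Z_i$ lies inside one of the sets $Q_j^y$. As $|Z_i|\leq s$, it contains at most one of the sets $X_l^y$. Let $l$ be the index of this set if it exists, and otherwise the index of any set $X_l^y$ that meets $Z_i$. Suppose that $Z_i$ also meets $X_{l'}^y$, where $l'\neq l$. Form a transversal from an element $u\in Z_i\cap X_l^y$, an element $u'\in Z_i\cap X_{l'}^y$, and an element of $X_{l''}^y\setminus Z_i$ for every other index $l''$. Then $u$ and $u'$ are twins in this transversal, so $l$ and $l'$ belong to the same $I_j$, as required.

For $I\subseteq I_j$, the set $\bigcup_{l\in I}X_l^y$ has more than $(|I|-1)s$ elements, so it meets at least $|I|$ of the sets $Z_i$. Different sets $Q_j^y$ meet different sets $Z_i$, so the same conclusion holds for every $I\subseteq[N]$. By Hall's theorem, there are a permutation $\pi$ of $[N]$ and elements $u_i\in X_i^x$ with $\varphi(u_i)\in X_{\pi(i)}^y$.

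Thus $\varphi$ maps the transversal $\{u_1,\ldots,u_N\}$ onto a transversal. Hence $\pi(I_j)=I_{\sigma(j)}$ for some permutation $\sigma$ of $[M]$. By Claim~\ref{cl:blocks}(b), $G(z)$ is the type of every subset of a transversal that has $z_j$ elements in the $j$th block for each $j$. It follows that $\sigma$ is a symmetry. For $i\in I_j$, the set $Z_i$ meets $Q_{\sigma(j)}^y$ and therefore lies inside it. Since $\varphi$ is a bijection, $\varphi(Q_j^x)=Q_{\sigma(j)}^y$. Comparing sizes and using $|I_j|=|I_{\sigma(j)}|$, we get $x_j=y_{\sigma(j)}$.
\end{proof}

\begin{claim}
\label{cl:residues}
Let $W\subseteq V$ and let $b\geq2$ be an integer. Obtain $W^-$ by keeping $b\cdot\max\{0,\lfloor|T|/b\rfloor-1\}$ elements of every block $T$ of $W$. Then $|W^-|\geq|W|-2b\beta(W)$. If $W^-\neq\varnothing$, then $G$ contains a $(b-1)$-frame with $\beta(W^-)$ rows of size $b$.
\end{claim}

\begin{proof}
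Each block loses fewer than $2b$ elements, which gives the inequality. Let $Q_1,\ldots,Q_M$ be the blocks of $W^-$. By Claim~\ref{cl:blocks}(a), for each $j$ there is a block $T_j$ of $W$ with $\varnothing\neq T_j\cap W^-\subseteq Q_j$. Choose $R_j\subseteq T_j\cap W^-$ of size $b$. By Claim~\ref{cl:blocks}(b), these sets are the rows of a blow-up.

For $x\in[b-1]^M$, obtain $W_x$ by adding to $W^-$ exactly $x_j$ elements of $T_j\setminus W^-$, for every $j$. We apply Claim~\ref{cl:blocks}(a) twice. Since $W_x\subseteq W$, every block of $W_x$ is a union of sets $T\cap W_x$, where $T$ is a block of $W$. Since $W^-\subseteq W_x$, no block of $W_x$ contains two rows. Therefore the block of $W_x$ containing $R_j$ has size congruent to $x_j\not\equiv0$ modulo $b$, and the blocks containing no row have sizes divisible by $b$.

Consequently, a local isomorphism $\varphi:W_x\to W_y$ maps the block containing $R_j$ onto the block containing $R_{\sigma(j)}$, for some permutation $\sigma$ with $x=y\circ\sigma$. If $A$ consists of $z_j$ elements of $R_j$ for each $j$, then $\varphi(A)$ has type $G(z\circ\sigma^{-1})$, by Claim~\ref{cl:blocks}(b) applied to $W_y$. So $\sigma$ is a symmetry.
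\end{proof}

\begin{lemma}
\label{lm:frame}
$G$ contains a $q$-frame with $M$ rows of size $b$, where
$$
 Mb\geq n/L^{57}\qquad\text{and}\qquad q\geq\max\{L^{10},b-1\}.
$$
\end{lemma}

\begin{proof}
Let $F$ be a transversal of the $N\geq n/L^{45}$ modules from Lemma~\ref{lm:modules}. If $\beta(F)\geq N/L^{12}$, then Claim~\ref{cl:Hall} gives the result.

Otherwise, let $W_0=F$. For $0\leq i<L$, let $W_{i+1}=W_i^-$ be given by Claim~\ref{cl:residues} with
$$
 b_i=\Bigl\lfloor\frac{|W_i|}{2L\beta(W_i)}\Bigr\rfloor.
$$
By induction, $|W_i|\geq(1-1/L)^iN\geq N/4$ and $\beta(W_i)\leq\beta(F)$. In particular, $b_i\geq\lfloor L^{11}/8\rfloor>L^{10}$. If $\beta(W_{i+1})\geq\beta(W_i)/2$ for some $i<L$, then the frame from Claim~\ref{cl:residues} has size
$$
 \beta(W_{i+1})b_i\geq\frac{|W_i|}{8L}\geq\frac N{32L}\geq\frac n{L^{57}},
$$
as required. If there is no such $i$, then the blocks of $W_L$ have average size at least $2^LL^{12}/4\geq2\lceil t\rceil$. So at least $N/8$ elements of $W_L$ lie in blocks of size at least $\lceil t\rceil$. Claim~\ref{cl:blocks}(c) then gives a large array, a contradiction.
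\end{proof}

\subsection{Completing the proof}
\label{sc:completing}

Let $R_1,\ldots,R_M$ be the frame from Lemma~\ref{lm:frame}, and let $\Gamma$ be its group of symmetries. If $|\Gamma|\leq q^{M/2}$, then $\mu(G)\geq q^{M/2}\geq2^M$. In this case $M\leq n/t$ and $b\geq t/L^{57}$, so the frame itself is a large array. Hence $|\Gamma|>q^{M/2}$.

Apply Lemma~\ref{lm:groups} with $\ell=\frac12\log q$. We obtain $a\geq q^{1/6}\geq L^{5/3}$ and sets $S,S_1,\ldots,S_m$. By property~(ii), if $z$ vanishes outside $\bigcup S_i$, then
\begin{equation}
 \text{$G(z)$ depends only on the multisets of non-zero entries of $z$ on $S_1,\ldots,S_m$.}
\label{eq:multisets}
\end{equation}
Keeping $a$ rows with indices in each $S_i$, we get an $(m,a,b)$-array of size $mab\geq n/(L^{57}\log^4a)$. It is not large, so $\max\{a,b\}<t/L^{62}$. In particular $\log a\leq L$, and
\begin{equation}
 mab\geq n/L^{61},\qquad m\min\{a,b\}\geq Ln/t\geq L\log\mu(G).
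\label{eq:narrow}
\end{equation}

Let $\Gamma'$ be the group induced on $[m]$ by the setwise stabiliser of $S$ in $\Gamma$; it is well defined by property~(i). We show that $\Gamma'$ is large. Put $u=\min\{a,q-2\}$, so that $u\geq L^{5/3}$ and $u\geq\frac12\min\{a,b\}$. Consider the vectors in $[q]^M$ that equal $q$ exactly on $[M]\setminus S$. On each $S_i$, their entries form one of at least $\binom{a+q-2}a\geq2^u$ multisets, and all combinations occur. An element of $\Gamma$ that carries one such vector to another preserves $S$, so it permutes the $m$ multisets by an element of $\Gamma'$. By the definition of a frame, $\mu(G)\geq2^{um}/|\Gamma'|$. By~\eqref{eq:narrow}, $\log\mu(G)\leq um/2$, and therefore
$$
 |\Gamma'|\geq2^{um/2}.
$$

We now discard the narrower of the two levels. If $b\geq a$, let $R'_i$ be one row $R_j$ with $j\in S_i$. If $b<a$, let $R'_i$ be a transversal of $a$ such rows. In both cases $|R'_i|=\max\{a,b\}$. For $A\subseteq\bigcup R'_i$, the multiset of non-zero numbers $|A\cap R_j|$, $j\in S_i$, is determined by $|A\cap R'_i|$, by a rule that does not depend on $i$. So, by~\eqref{eq:multisets}, the sets $R'_1,\ldots,R'_m$ form a blow-up, and every element of $\Gamma'$ is a symmetry of it.

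Apply Lemma~\ref{lm:groups} to $\Gamma'$ with $\ell=u/2$. As before, property~(ii) gives an $(m',a',\max\{a,b\})$-array, where $a'\geq2^{u/6}\geq t$ and $m'a'\geq m/\log^4a'$. Its width is $a'$. Since $\min\{a,b\}\leq2u\leq12\log a'$, it follows from~\eqref{eq:narrow} that its size is at least
$$
 \frac{mab}{\min\{a,b\}\log^4a'}\geq\frac n{12L^{61}\log^5a'}.
$$
This array is large. The contradiction proves Theorem~\ref{th:main}.\qed

\section{Homogeneous sets}
\label{sc:hom}

An $(m,a,b)$-array of width $w$ contains a blow-up of width $w$ with at least $m$ rows. Indeed, if $b\geq a$, use the rows of the array. If $b<a$, use a transversal of $R_{i1},\ldots,R_{ia}$ for each $i$. Every row of a blow-up is homogeneous. Hence, under the assumptions of Theorem~\ref{th:main}, there is a blow-up with $m$ rows and width $w$, where
\begin{equation}
 \hom(G)\geq w\geq\frac t{\log^{70}t}\qquad\text{and}\qquad m\geq\frac n{w^2\log^{70}w}.
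\label{eq:blowup}
\end{equation}

\subsection{Proof of Theorem~\ref{th:hom}}

For the first part, let $t=n/\log\mu(G)$. Either $t<t_0$, or $h\geq t/\log^{70}t$ by~\eqref{eq:blowup}. In both cases $t=O(h\log^{70}(2h))$, as required.

For the second part, split $[n]$ into $\lceil n/s\rceil$ intervals of size at most $s$. Let $H$ be an $r$-graph on the set of intervals with $\hom(H)\leq h_r(n)$. An $r$-set that meets $r$ different intervals is an edge of $G$ if and only if these intervals form an edge of $H$. Any other $r$-set is an edge if and only if its two smallest elements lie in the same interval. The type of $G[A]$ depends only on the sizes of the intersections of $A$ with the intervals, so $\mu(G)\leq(s+1)^{\lceil n/s\rceil}$.

A homogeneous set $X$ meets at most $h_r(n)$ intervals. Assume that $|X|\geq r$. If $X$ is independent, remove its $r-2$ largest elements. No two remaining elements share an interval, since they would form an edge with the removed ones. If $X$ is a clique, remove its elements in the first interval that it meets. Suppose that at least $r-1$ elements remain and that two of them share an interval. These two, $r-3$ other remaining elements and one removed element then form a non-edge, which is impossible. In all cases $|X|\leq h_r(n)+s+r$.\qed

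\subsection{Proof of Theorem~\ref{th:Ramsey}}

Let $t=CK\log^{71}K$, where $C$ is large in terms of $r$, and suppose that $\mu(G)\leq2^{n/t}$. Take a blow-up satisfying~\eqref{eq:blowup}. Then
$$
 \frac w{\log w}\geq\frac t{\log^{71}t}\geq C'K,\qquad\text{where }C'=\frac C{(72+\log C)^{71}}
$$
is as large as we wish. If $w\geq n^{1/5}$, then a single row contradicts the hypothesis for large $n$. (A homogeneous tournament on at least four vertices is transitive.) So we may assume that $w<n^{1/5}$, and then $m\geq2\sqrt n$.

In the first case, each row is a clique or an independent set, and two rows are joined either completely or not at all. Passing to the complement if necessary, assume that at least $\sqrt n$ rows are cliques. Let $x=\lfloor\log n/(4\log w)\rfloor\geq1$. Then $\binom{wx+x}x\leq w^{2x}\leq\sqrt n$. By the Erd\H{o}s--Szekeres bound $R(k,l)\leq\binom{k+l}k$~\cite{ES}, a transversal of these rows contains a clique of size $x$ or an independent set of size $wx$. Either way, $\hom(G)\geq wx\geq\frac18C'K\log n$, a contradiction.

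In the second case, whether a triple in the blow-up is cyclic depends only on its distribution among the rows. As $w\geq4$, every vertex has two in-neighbours or two out-neighbours in each row. So no triple with at least two vertices in one row is cyclic. A transversal contains a transitive subtournament on at least $\log m$ vertices. The union of the corresponding rows has no cyclic triple, and is therefore transitive. It has at least $w\log m>K\log n$ vertices, a contradiction.

In the third case, we use a theorem of Erd\H{o}s~\cite{Erdos}: for large $m$, an $r$-graph with $m$ vertices and at least $\frac12\binom mr$ edges contains a complete $r$-partite $r$-graph with parts of size $\Omega_r((\log m)^{1/(r-1)})$. Apply it to a transversal or to its complement, and replace every vertex by its row. The resulting parts have size $\Omega_r(w(\log n)^{1/(r-1)})$, a contradiction when $C'$ is large.\qed

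\section{Proof of Theorem~\ref{th:top}}
\label{sc:top}

Choose $p>0$ small in terms of $\varepsilon$, and $\delta>0$ small in terms of $p$. Suppose that the conclusion fails, and order $V$ at random. By Claim~\ref{cl:blocks}(c),
$$
 \Prob(d_i\geq w)\leq\frac{2\delta n}{i\log^2w}\qquad\text{for all $i$ and all integers }w\geq2.
$$
Hence $\Prob(\log d_i\geq y)\leq2\delta n/(iy^2)$ for all $y>0$, and~\eqref{eq:facts} gives $\sum_{i\leq n}\E\log d_i\leq6\sqrt\delta\,n$. Let $k=\lceil pn\rceil$. By~\eqref{eq:double},
$$
 \Prob(c_{k+1}\geq2)\leq\Prob(d_{k+1}\geq2)+\E\frac{c_{k+1}-1}{d_{k+1}}\leq\frac{2\delta}p+\frac{2\delta}{p^2}\leq\frac{4\delta}{p^2}.
$$
So the expected number of classes over $\{x_1,\ldots,x_k\}$ is at least $(n-k)(1-4\delta/p^2)$. Taking expectations in Claim~\ref{cl:classes} and using~\eqref{eq:log}, we get
$$
 \log\mu(G)\geq(n-k)\Bigl(1-\frac{4\delta}{p^2}\Bigr)-k\log\frac{en}k-6\sqrt\delta\,n>(1-\varepsilon)n,
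$$
contrary to the assumption.\qed

\section{Tightness}
\label{sc:tight}

By~\eqref{eq:array}, the disjoint union of $w$ cliques of order $w$ satisfies the assumption of Theorem~\ref{th:main} with $t=w/2$. It has no homogeneous set larger than $w$, so the bound on the width is optimal up to the logarithmic factor. The next two examples concern the size. In both, we use that in a graph every vertex of an array of width at least $2$ has a twin in the array.

\paragraph{Two levels are needed.}
Let $G$ be the disjoint union of $b^2$ cliques of order $b$. By~\eqref{eq:array}, Theorem~\ref{th:main} applies with $t=b^2/\log(b^2+1)$. In a blow-up of width greater than $b$, the rows are independent. Each vertex of such a blow-up has a non-adjacent twin, so it is isolated in the blow-up. The size is therefore at most $b^2=n^{2/3}$, far below the bound in Theorem~\ref{th:main}.

\paragraph{A logarithmic loss is needed.}
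Let $N=4^k$. Let $G$ be the graph on $[k]\times[N]$ in which two vertices are adjacent if they lie on a common horizontal or vertical line. The type of an induced subgraph is determined by how many of the $N$ short lines it meets in each of the $2^k$ possible patterns. Thus $\log\mu(G)\leq2^k\log(N+1)\leq3n/\sqrt N$, where $n=kN$.

Let $u,v$ be twins in an array. If they share a line, then the other line through $u$ contains no further vertex of the array. If they do not, then each line through $u$ contains at most one further vertex of the array. So, in an array of width $w\geq2$, every vertex lies on a line with at most two vertices of the array. Its size is at most $2(N+k)=O(n/\log n)=O(n/\log w)$. Hence the powers of $\log w$ in Theorems~\ref{th:main} and~\ref{th:top} cannot be taken smaller than $1$.

\begin{remark}
The last example does not show that a logarithmic factor is needed in the first part of Theorem~\ref{th:hom}. We have not been able to decide whether $\log\mu(G)\geq cn/\hom(G)$ holds for all structures with an absolute constant $c>0$.
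\end{remark}

\end{document}
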